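\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}
\title[Bottom spectrum via weighted harmonic functions]{Bottom spectrum of three-dimensional manifolds via weighted harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Munteanu and Wang proved that a complete three-dimensional manifold with scalar curvature at least $-6K$ has bottom spectrum at most $K$, given a Ricci curvature lower bound and either of two topological assumptions. We give a short proof based on a linear Dirichlet problem on a compact domain. It uses no gradient estimates, Green's functions or minimizing surfaces. For orientable manifolds it does not use the Ricci curvature bound either.
\end{abstract}

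\maketitle

\section{Introduction}

For a complete manifold $M$, the bottom spectrum $\lambda_1(M)$ is the largest constant such that
\begin{equation}\label{P}
\lambda_1(M)\int_M\varphi^2\le\int_M|\nabla\varphi|^2
\end{equation}
for every compactly supported Lipschitz function $\varphi$. In dimension three, Cheng's theorem \cite{C} says that $\mathrm{Ric}\ge-2K$ implies $\lambda_1(M)\le K$, with equality for hyperbolic space. Munteanu and Wang \cite[Theorem 1.1]{MW} obtained the same bound from the scalar curvature $S$.

\begin{theorem}[Munteanu--Wang]\label{A1}
Let $(M,g)$ be a complete three-dimensional manifold whose Ricci curvature is bounded below and whose scalar curvature satisfies $S\ge-6K$, where $K\ge0$. Suppose that one of the following holds.\newline
(A) There are no spherical classes in $H_2(M,\mathbb Z)$.\newline
(B) The number of ends of $M$ and the Betti number $b_1(M)$ are finite.\newline
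Then $\lambda_1(M)\le K$.
\end{theorem}

Here $M$ is connected and has no boundary. From (A) we use only that embedded two-spheres are null-homologous. Some topological assumption is needed, as the universal cover of $(\mathbb S^2\times\mathbb S^1)\#(\mathbb S^2\times\mathbb S^1)$ shows \cite[Example 1.2]{MW}.

The purpose of this paper is to give an elementary proof of Theorem \ref{A1}. Call a compact connected smooth domain $L\subset M$ \emph{filled} if $M\setminus L$ has no bounded component. Any compact connected smooth domain becomes filled once the bounded components of its complement are added. We prove the following statement, which involves no Ricci curvature.

\begin{theorem}\label{A2}
Let $(M,g)$ be a complete three-dimensional manifold with $S\ge-6K$, where $K\ge0$. If the Euler characteristics $\chi(\partial L)$ of the boundaries of filled domains are bounded above, then $\lambda_1(M)\le K$.
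\end{theorem}

The hypothesis follows in a few lines from (B), and from (A) when $M$ is orientable. A nonorientable manifold satisfying (A) may contain many two-sided projective planes. These have positive Euler characteristic and are not discussed in the Gauss--Bonnet step of \cite[Corollary 2.8]{MW}. We treat that case separately, by the same method, so that Theorem \ref{A1} is proved exactly as stated.

Two earlier proofs are closest to ours. The original one \cite{MW}, which builds on \cite{MW1}, studies a harmonic function whose level sets may be noncompact. The function is cut off, and the resulting errors are controlled by the Cheng--Yau gradient estimate, a distance-like function of Schoen and Yau, and a decay estimate of Li and Wang. Recently Munteanu and Wang \cite{MW2} gave a much shorter proof in case (B), and removed the Ricci curvature bound in that case. It uses warped $\mu$-bubbles \cite{G,CL}, and so rests on the existence and regularity theory for minimizers among sets of finite perimeter, together with the second variation formula. Dirac operators give related estimates under other topological assumptions \cite{D,WZ,L}.

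Our argument is as follows. Assume $\lambda_1(M)>K$. Between a fixed domain $D$ and a much larger domain $\Omega$ we solve
\[
\operatorname{div}(w\nabla u)=0,\qquad u=1\text{ on }\partial D,\qquad u=0\text{ on }\partial\Omega .
\]
The level sets of $u$ are compact and bound filled domains, by the maximum principle. The Bochner and Gauss--Bonnet formulas then bound $\int|\nabla u|$ by a constant multiple of the flux of $w\nabla u$. This is impossible, because the whole flux has to travel from $\partial D$ to the distant $\partial\Omega$. The only obstacle is the uncontrolled mean curvature of $\partial\Omega$, and it disappears if $w$ is very large there. The new point is that for a suitable explicit weight $w$ the resulting interior error is also bounded by the flux, by one application of H\"older's inequality.

The other ingredients are known, and we include their proofs. Lemma \ref{Stern} is Stern's inequality \cite{S}, which has roots in \cite{SY,JK}, in a form with boundary terms and for nonharmonic functions; compare \cite{BKKS,HKK}. Playing the bottom spectrum against $|\nabla u|^{1/2}$ goes back to \cite{M,MW1}. The logarithmic gradient of a positive eigenfunction is used in \cite{MW2}, and the final flux argument appears in \cite{MW,MW2}. Overcoming boundary mean curvature by a large coefficient is the idea behind $\mu$-bubbles. It was combined with level sets and spectral bounds by Hirsch, Kazaras, Khuri and Zhang \cite{HKKZ}, who use the nonlinear equation $\Delta u=-3f|\nabla u|$.

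Section \ref{Est} proves Theorem \ref{A2}, and with it Theorem \ref{A1} apart from the nonorientable case of (A). Section \ref{Non} covers that case.

\section{Spectral estimate\label{Est}}

Since $\lambda_1(M)=0$ for compact $M$, we take $M$ to be noncompact. We begin with the topology; compare \cite[Lemmas 2.4 and 2.5]{MW}.

\begin{lemma}\label{top}
If $M$ satisfies (B), or if $M$ is orientable and satisfies (A), then $\chi(\partial L)$ is bounded above over all filled domains $L$.
\end{lemma}

\begin{proof}
Assume (B), and let $e$ be the number of ends. The set $M\setminus L$ has at most $e$ components. Mark one boundary surface of each. For every unmarked component of $\partial L$ there is a loop that leaves $L$ through it and returns through a marked one. Intersection numbers with the unmarked surfaces show that these loops are independent in $H_1(M,\mathbb R)$. So $\partial L$ has at most $e+b_1(M)$ components, and $\chi(\partial L)\le2(e+b_1(M))$.

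Assume (A), with $M$ orientable. If $\partial L$ is connected, then $\chi(\partial L)\le2$. Otherwise, join any component $\Sigma$ of $\partial L$ to another one by a path in $L$, and extend the path to infinity in $M\setminus L$ at both ends. This proper line crosses $\Sigma$ exactly once, so $[\Sigma]\ne0$ in $H_2(M,\mathbb Z)$. Thus $\Sigma$ is orientable and is not a sphere. Hence $\chi(\partial L)\le0$.
\end{proof}

Now let $N\subset M$ be a compact smooth domain, with outward unit normal $n$ and mean curvature $H=\operatorname{div}_{\partial N}n$. Let $u:N\to\mathbb R/\mathbb Z$ be smooth and vanish on $\partial N$. In this section we need only functions $0\le u\le1$ with boundary values $0$ and $1$; general circle-valued maps occur in Section \ref{Non}. By Sard's theorem, $l(t)=\{u=t\}$ is a closed regular surface for almost every $t\in(0,1)$. Write
\[
p=|\nabla u|,\qquad N^*=\{p>0\}.
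\]

\begin{lemma}\label{Stern}
Suppose that $|\Delta u|\le Cp$ for some constant $C$, and that $\chi(l(t))\le\chi_0$ for almost every $t$. Then
\[
\int_{N^*}\left(\frac{|\nabla^2u|^2-(\Delta u)^2}{p}+Sp\right)\le4\pi\chi_0-2\int_{\partial N}Hp .
\]
\end{lemma}

\begin{proof}
Let $Y=\frac12\nabla p^2-(\Delta u)\nabla u$. On $\partial N$ we have $\Delta u=u_{nn}+Hu_n$, so $\langle Y,n\rangle=-Hp^2$. For $p_s=\sqrt{p^2+s}$ with $s>0$, the Bochner formula gives
\begin{equation}\label{B}
\operatorname{div}\frac{Y}{p_s}=\frac{|\nabla^2u|^2-|\nabla p_s|^2-(\Delta u)^2+\mathrm{Ric}(\nabla u,\nabla u)}{p_s}+\frac{\langle\nabla p_s,\nabla u\rangle\Delta u}{p_s^2}.
\end{equation}
Since $|\nabla p_s|\le|\nabla^2u|$ and $|\Delta u|\le Cp$, the right side is bounded below uniformly in $s$, and is nonnegative where $p=0$. The divergence theorem and Fatou's lemma yield
\begin{equation}\label{F}
\int_{N^*}\operatorname{div}\frac Yp\le-\int_{\partial N}Hp .
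\end{equation}

On $N^*$ take an orthonormal frame with $e_1=\nabla u/p$, so that $|\nabla p|^2=\sum_ju_{1j}^2$. The level surface has second fundamental form $u_{ab}/p$, where $a,b\in\{2,3\}$. If $S_t$ is its scalar curvature, the Gauss equation reads
\begin{align*}
2\,\mathrm{Ric}(\nabla u,\nabla u)&=(S-S_t)p^2+(\Delta u-u_{11})^2-\textstyle\sum_{a,b}u_{ab}^2\\
&=(S-S_t)p^2+(\Delta u)^2-2u_{11}\Delta u+2|\nabla p|^2-|\nabla^2u|^2 .
\end{align*}
Substituting this in \eqref{B} with $s=0$, we get
\[
2\operatorname{div}\frac Yp=\frac{|\nabla^2u|^2-(\Delta u)^2}{p}+Sp-S_tp .
\]
Divide by $p$, integrate over a regular $l(t)$ using $\int_{l(t)}S_t=4\pi\chi(l(t))$, and then integrate in $t$. The co-area formula applies, because $\operatorname{div}(Y/p)$ and the integrand in the statement are both bounded below. The lemma now follows from \eqref{F}.
\end{proof}

From here on suppose that $S\ge-6K$ and $\lambda_1(M)>K$, and fix $\lambda$ with $K<\lambda<\lambda_1(M)$. Choose a nonzero $\sigma\ge0$ in $C_c^\infty(M)$. By \eqref{P}, the functional $\int_M(|\nabla\psi|^2-\lambda\psi^2-2\sigma\psi)$ has a minimizer in $W_0^{1,2}(M)$, which we may replace by its absolute value. It solves $\Delta\psi+\lambda\psi=-\sigma$, so it is smooth and positive. After multiplying $\psi$ by a constant, we have
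\begin{equation}\label{X}
\int_M\psi^2\le1,\qquad \operatorname{div}X\ge\lambda+|X|^2,\quad\text{where } X=-\nabla\ln\psi .
\end{equation}
The main estimate is the following.

\begin{proposition}\label{main}
There are $\varepsilon_0\in(0,\frac12)$ and $C>0$, depending only on $K$ and $\lambda$, with the following property. Let $0<\varepsilon\le\varepsilon_0$, let $\eta>0$ be a smooth function on $N$ with $|\nabla\eta|\le\varepsilon$, and set
\begin{equation}\label{w}
w=1+(\eta\,\psi^{\varepsilon})^{-4}.
\end{equation}
Suppose that $\operatorname{div}(w\nabla u)=0$ and that $\chi(l(t))\le\chi_0$ for almost every $t$, where $\chi_0\ge0$. Then, with $\Phi=\int_Nwp^2$,
\[
\int_Np\le C\left(\chi_0+\varepsilon\,\Phi^{1-\varepsilon}+\int_{\partial N}(|H|+|X|)\,p\right).
\]
\end{proposition}

\begin{proof}
The equation gives $|\Delta u|\le|\nabla\ln w|\,p\le hp$, where $h=4\varepsilon(\eta^{-1}+|X|)$. On $N^*$ put $q=|\nabla p|/p$. In the frame used above,
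\[
|\nabla^2u|^2\ge u_{11}^2+2u_{12}^2+2u_{13}^2+\tfrac12(\Delta u-u_{11})^2\ge\left(\tfrac32q^2-qh\right)p^2 .
\]
So Lemma \ref{Stern} implies
\begin{equation}\label{e1}
\int_{N^*}\left(\tfrac32q^2-qh-h^2-6K\right)p\le4\pi\chi_0+2\int_{\partial N}|H|\,p .
\end{equation}
The function $p$ is Lipschitz, and $\nabla p=0$ almost everywhere off $N^*$. Hence, by \eqref{X},
\begin{equation}\label{e2}
\int_{N^*}\left(\lambda+|X|^2-q|X|\right)p\le\int_N\operatorname{div}(pX)\le\int_{\partial N}|X|\,p .
\end{equation}
Fix $\gamma$ with $6K/\lambda<\gamma<6$. Since $0<\gamma<6$, the quadratic form $\frac32q^2-\gamma qx+\gamma x^2$ is positive definite. Therefore, for some $\delta>0$,
\[
\tfrac32q^2-\gamma q|X|+\gamma|X|^2+\gamma\lambda-6K\ge\delta\left(1+q^2+|X|^2\right).
\]
Also $\delta q^2-qh-h^2\ge-C\varepsilon^2(\eta^{-2}+|X|^2)$. Adding $\gamma$ times \eqref{e2} to \eqref{e1}, we obtain, once $C\varepsilon^2\le\delta$,
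\begin{equation}\label{e3}
\delta\int_Np\le4\pi\chi_0+C\varepsilon^2\int_N\eta^{-2}p+6\int_{\partial N}(|H|+|X|)\,p .
\end{equation}

It remains to bound $\int_N\eta^{-2}p$. The flux $\int_{l(t)}wp$ is the same for all regular $t\in(0,1)$, by the divergence theorem. So the co-area formula gives
\begin{equation}\label{flux}
\int_{l(t)}wp=\Phi .
\end{equation}
Let $m=\operatorname{dist}(u,\mathbb Z)$, which vanishes on $\partial N$, and let $b=\varepsilon/(1-\varepsilon)\in(\varepsilon,1)$. Apply \eqref{P} to $(m^{(1+b)/2}-s)_+$ and let $s\to0$. With \eqref{flux}, this gives
\[
\lambda\int_Nm^{1+b}\le\int_{\{m>0\}}wp^2m^{b-1}=2\Phi\int_0^{1/2}t^{b-1}dt\le\frac{2\Phi}{\varepsilon}.
\]
By \eqref{w} and the choice of $b$, on $\{m>0\}$ we have
\[
\eta^{-2}p\le\psi^{2\varepsilon}w^{1/2}p=\left(\psi^2\right)^{\varepsilon}\left(wp^2m^{b-1}\right)^{\frac12}\left(m^{1+b}\right)^{\frac12-\varepsilon},
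\]
while $p=0$ almost everywhere on $\{m=0\}$. H\"older's inequality and \eqref{X} now give $\int_N\eta^{-2}p\le C\varepsilon^{-1}\Phi^{1-\varepsilon}$. Inserting this in \eqref{e3} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A2}]
Suppose that $\lambda_1(M)>K$. Fix a filled domain $D$ and let $D_r=\{x:\operatorname{dist}(x,D)<r\}$. Below, $C$ denotes constants independent of $\varepsilon\in(0,\varepsilon_0]$.

Take a smooth $\eta_0:M\to[0,1]$ with $|\nabla\eta_0|\le\varepsilon$, equal to $1$ on $D_{1/\varepsilon}$ and to $0$ outside $D_{3/\varepsilon}$. Take a filled domain $\Omega\supset D_{3/\varepsilon}$ with $\partial\Omega\subset D_{4/\varepsilon}$. Define $w$ by \eqref{w} with $\eta=\eta_0+\tau$, where the constant $\tau>0$ is so small that
\begin{equation}\label{tau}
|H|+|X|\le\varepsilon w\quad\text{on }\partial\Omega .
\end{equation}
On $N=\overline{\Omega\setminus D}$ solve $\operatorname{div}(w\nabla u)=0$ with $u=1$ on $\partial D$ and $u=0$ on $\partial\Omega$. Then $0\le u\le1$. Extend $u$ by $1$ on $D$ and by $0$ outside $\Omega$.

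For a regular value $t\in(0,1)$, let $L=\{u\ge t\}$. A component of $L$ that misses $D$ would lie in the interior of $N$. So would a bounded component of $M\setminus L$, because $\Omega$ is filled. In either case $u=t$ on the boundary of that component, hence throughout it by the maximum principle, which is impossible. Thus $L$ is filled, and $\chi(l(t))\le C$.

By \eqref{flux} and the divergence theorem, $\int_{\partial D}wp=\int_{\partial\Omega}wp=\Phi$. Using $w\ge1$ on $\partial D$ and \eqref{tau} on $\partial\Omega$, we get $\int_{\partial N}(|H|+|X|)p\le C\Phi$. Moreover $\Phi\ge\int_M|\nabla u|^2\ge\lambda\operatorname{Vol}(D)$ by \eqref{P}. Proposition \ref{main} therefore gives
\[
\int_Np\le C(1+\Phi)\le C\Phi .
\]

Now fix any $r>0$. For small $\varepsilon$ we have $w\le1+\psi^{-4\varepsilon}\le3$ on $D_r$. Testing the equation with $\zeta=(r-\operatorname{dist}(\cdot,D))_+$ gives
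\[
r\,\Phi=\int_{\partial D}\zeta\,wp=\int_Nw\langle\nabla\zeta,\nabla u\rangle\le3\int_Np\le3C\Phi .
\]
Since $\Phi>0$ and $r$ is arbitrary, this is a contradiction.
\end{proof}

Together with Lemma \ref{top}, this proves Theorem \ref{A1} in case (B), and in case (A) for orientable $M$, with no assumption on the Ricci curvature.

\section{Nonorientable manifolds\label{Non}}

For the remaining case we apply Proposition \ref{main} to an odd map on the orientation cover. The Ricci curvature bound enters only through two standard facts. On a complete manifold with Ricci curvature bounded below, and with a fixed point $o$, there is a constant $C$ such that for all $R\ge1$, all $x\in B=B_o(R)$ and all Lipschitz functions $f$,
\begin{equation}\label{Buser}
\operatorname{Vol}(B_x(1))\ge e^{-CR},\qquad \inf_{c\in\mathbb R}\int_B(f-c)^2\le e^{CR}\int_{B_o(2R)}|\nabla f|^2 .
\end{equation}
The first follows from Bishop--Gromov volume comparison. The second is Buser's inequality \cite{Bu}; see also \cite[Section 5.6]{SC}.

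\begin{theorem}
Let $(M,g)$ be a complete nonorientable three-dimensional manifold with $S\ge-6K$, where $K\ge0$, and with Ricci curvature bounded below. If (A) holds, then $\lambda_1(M)\le K$.
\end{theorem}

\begin{proof}
Suppose that $\lambda_1(M)>K$. For a filled domain $L$, every component of $\overline{M\setminus L}$ is noncompact. So $H_3(M,L)=0$, and $H_2(L)\to H_2(M)$ is injective, with integer or real coefficients. If $H_2(M,\mathbb R)=0$, then $\chi(\partial L)=2\chi(L)=2-2b_1(L)\le2$, and Theorem \ref{A2} applies. We may thus assume $H_2(M,\mathbb R)\ne0$.

Let $\widetilde M$ be the orientation cover, with deck involution $\iota$. Tildes will denote preimages. Applying \eqref{P} to $(\varphi^2+\varphi^2\circ\iota)^{1/2}$ shows that $\lambda_1(\widetilde M)\ge\lambda_1(M)$. After halving $\psi$, its lift satisfies \eqref{X}. So Proposition \ref{main} holds on $\widetilde M$.

An integral class of infinite order in $H_2(M)$ transfers to an $\iota$-invariant class of infinite order in $H_2(\widetilde M)$. Its Poincar\'e dual is anti-invariant, and is represented by $df_0$ for a compactly supported smooth map $f_0:\widetilde M\to\mathbb R/\mathbb Z$. Then $u_0=f_0-f_0\circ\iota$ is odd under $\iota$, and $[du_0]=2[df_0]\ne0$ in $H^1_c(\widetilde M,\mathbb R)$.

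Fix a filled domain $D\subset M$ such that $\widetilde D$ contains the support of $u_0$. For small $\varepsilon$, choose $\Omega$ and $w$ as in the proof of Theorem \ref{A2}, and let $N=\widetilde\Omega$. Let $v$ be the real function with
\[
\operatorname{div}(w\nabla v)=-\operatorname{div}(w\nabla u_0)\ \text{ in }N,\qquad v=0\ \text{ on }\partial N .
\]
It is odd by uniqueness. Put $u=u_0+v$ modulo $\mathbb Z$.

For a regular value $t\ne0,\frac12$, the surface $l(t)$ is disjoint from $\iota(l(t))=l(1-t)$. So it projects to an embedded orientable surface in $\Omega$. The closed two-form $w*du$ is $\iota$-invariant, hence descends to $\Omega$, and it has nonzero integral over each component of this surface. Each component is therefore nonzero in $H_2(\Omega,\mathbb Z)$, and so in $H_2(M,\mathbb Z)$. By (A) none is a sphere, and we may take $\chi_0=0$.

Over any compact subset of $\partial N\cap\{p>0\}$, the surface $l(t)\cup l(1-t)$ contains a graph converging smoothly to that subset as $t\to0$. Hence $\int_{\partial N}wp\le2\Phi$ by \eqref{flux}. Testing the equation with $v$, and then using Proposition \ref{main} and \eqref{tau}, we find
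\begin{equation}\label{up}
\Phi=\int_{\widetilde D}w\langle\nabla u,\nabla u_0\rangle\le C\int_Np\le C\varepsilon\left(\Phi^{1-\varepsilon}+\Phi\right),
\end{equation}
with $C$ independent of $\varepsilon$.

We claim that $\Phi\ge e^{-C/\varepsilon}$. Extend $v$ by zero, so that $\int_{\widetilde M}|du_0+dv|^2\le\Phi$. If $du_0$ has a nonzero period on some loop, then $du_0+dv$ has that period on all parallel loops in a fixed solid torus. The Cauchy--Schwarz inequality then bounds $\Phi$ below by a positive constant.

Otherwise $du_0=dF$ for a real function $F$, which we may take to be odd. It is locally constant off $\widetilde D$, and is not compactly supported because $[du_0]\ne0$. So $F$ equals a constant $k\ne0$ on an unbounded component $E$ of $\widetilde M\setminus\widetilde D$. Since $\partial\Omega\subset D_{4/\varepsilon}$, an unbounded component of $E\setminus N$ contains a ball $B_x(1)$ with $\operatorname{dist}(x,\widetilde D)=4/\varepsilon+1$. The function $f=F+v$ equals $k$ on $B_x(1)$ and $-k$ on $B_{\iota x}(1)$. Applying \eqref{Buser} with $R=5/\varepsilon$ proves the claim.

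Dividing \eqref{up} by $\Phi$ now gives $1\le C\varepsilon(\Phi^{-\varepsilon}+1)\le C'\varepsilon$, which fails for small $\varepsilon$.
\end{proof}

This completes the proof of Theorem \ref{A1}.

\end{document}
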